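\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\rG}{\mathrm G}
\newcommand{\rSpin}{\mathrm{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
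\numberwithin{equation}{section}

\begin{document}

\title{Finite-time singularities of Yang-Mills flow near instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that smallness of the initial curvature component $F^7,$ in any $C^k$ norm, does not prevent finite-time blowup of Yang-Mills flow. On fixed bundles over compact $\rG_2$- and $\rSpin(7)$-manifolds of Calabi-Yau type, we find connections with $F^7\to0$ in $C^\infty$ whose existence times tend to zero. The analogous statement holds on every projective manifold of dimension at least four, so Donaldson's long-time existence theorem is unstable under non-integrable perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $E$ be a vector bundle with metric over a compact Riemannian manifold $M.$ The \emph{Yang-Mills flow}
\begin{equation}\tag{YM}
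\frac{\partial A}{\partial t}=-D_A^*F_A
\end{equation}
is the downward gradient flow of $\frac12\int|F_A|^2.$ If the holonomy of $M$ is contained in $\rG_2$ or $\rSpin(7),$ the energy is a topological constant plus a multiple of $\|F_A^7\|_{L^2}^2,$ and connections with $F^7_A=0$ are called \emph{instantons}. One would like to produce instantons by applying (YM) to approximate solutions. This requires, first of all, that the flow exist.

Two theorems suggest that it might. On a compact K\"ahler manifold, Donaldson \cite{D1,D2} proved long-time existence whenever $F^{0,2}$ vanishes initially. In dimension four, Waldron proved long-time existence when $F^+$ is initially small \cite{W1}, and later in general \cite{W2}. Oliveira and Waldron \cite{OW} then showed that on a $\rG_2$- or $\rSpin(7)$-manifold, the flow continues for as long as $F^7$ stays bounded. They set the goal of finding classes of initial data on such manifolds for which (YM) behaves as in the K\"ahler and four-dimensional cases. The evident candidate is the class of connections with $F^7$ small. The difficulty is that the rest of the curvature enters the evolution of $F^7$ as a potential \cite[\S4.4]{OW}.

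Finite-time singularities are known to arise above dimension four, both from data of small energy \cite{Naito,WZ} and from symmetric data on $\mathbb R^n$ \cite{Weinkove,DS,BDG}. These constructions do not make $F^7$ pointwise small. In the opposite direction, the flow converges if it starts close to a \emph{fixed} smooth minimizer \cite{Feehan}. What remains is whether smallness of $F^7$ in a strong norm, with a threshold depending only on $M$ and $E,$ rules out blowup. We prove that it does not.

\subsection{Statement of results}

\begin{thm}[Cf. \S\ref{ss:reductions}]\label{thm:G2}
There exist a compact manifold $M$ with a torsion-free $\rG_2$-structure, a bundle $E\to M,$ instantons $A_k'$ on $E,$ and smooth connections $A_k$ on $E,$ such that
\begin{itemize}
\item[(a)] $\|A_k-A_k'\|_{C^k}+\|F^7_{A_k}\|_{C^k}\to0;$
\item[(b)] the solution of (YM) starting at $A_k$ has finite maximal existence time $T_k,$ and $T_k\to0.$
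\end{itemize}
The same holds in the $\rSpin(7)$ case, where $M$ may be any Calabi-Yau fourfold with a Ricci-flat Hodge metric.
\end{thm}

The $C^k$ norms are defined using $A_k'.$ Since the bundle is fixed, the energies of the $A_k$ converge to the topological minimum. By \cite[Theorem 1.1]{OW}, $F^7$ becomes unbounded along each of these flows. Hence no a priori estimate bounds $F^7,$ even for a short time, in terms of the energy and finitely many derivatives of $F^7$ at time zero.

Theorem \ref{thm:G2} is deduced from a statement about Hermitian-Yang-Mills (HYM) connections.

\begin{thm}[Cf. Theorem \ref{thm:main}]\label{thm:Kahler}
Let $X$ be a projective manifold of dimension $m\geq4,$ with any Hodge metric. There exist a Hermitian bundle $E\to X$ of rank $2m-2,$ irreducible HYM connections $A_k'$ on $E,$ and smooth unitary connections $A_k,$ such that
$$\|A_k-A_k'\|_{C^k}+\|F^{0,2}_{A_k}\|_{C^k}\to0$$
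and the solution of (YM) starting at $A_k$ blows up at a time $T_k\to0.$ The same holds for $m=3$ on $\PP^3$ with the Fubini-Study metric, and on a Calabi-Yau threefold with a Ricci-flat metric.
\end{thm}

The statement is false for $m\leq2$ by \cite{W2}, and false with $F^{0,2}_{A_k}=0$ by Donaldson's theorem.

\begin{rmk}
Our $\rG_2$-manifold is the product of a Calabi-Yau threefold with a circle. We do not treat manifolds whose holonomy is exactly $\rG_2$ or $\rSpin(7).$ Also, the proof is by contradiction and does not identify the type of the singularity.
\end{rmk}

The connections $A_k'$ degenerate to a singular HYM connection $A_*$ with conical point singularities (\S\ref{sec:family}). Similar degenerations appear in \cite{JSW}, and point bubbling is studied further in \cite{Li,Chen}. We perturb $A_k'$ by the finitely many growing modes of the linearized flow on the cone (\S\ref{sec:linear}, \S\ref{sec:data}). If all the resulting flows were smooth, a topological argument would produce one that resembles the cone at every scale, which is absurd (\S\ref{sec:blowup}). Shooting arguments of this kind, based on Wa\.zewski's principle, have been used for other geometric flows by Vel\'azquez \cite{Vel}, Stolarski \cite{Sto}, and Lee and Zhao \cite{LZ}.

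Here the model is singular, and there is neither a continuous symmetry nor a comparison principle. We therefore make no attempt to describe the flow near the vertex. Instead we show, in the spirit of Simon's non-concentration estimates \cite{Simon}, that this region does not affect the linearization (\S\ref{sec:step}). The main inputs are a Liouville theorem for HYM connections which approach the cone rapidly (\S\ref{sec:liouville}), and a linear choice of gauge in which the difference from $A_*$ obeys a homogeneous linear equation (\S\ref{sec:comparison}).

\section{A degenerating family of instantons}\label{sec:family}

\subsection{Conventions}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m\geq3,$ and put $n=2m.$ Our unitary connections induce a fixed connection on the determinant, whose curvature is a constant multiple of $\omega.$ This condition is preserved by (YM), and \emph{we write $F$ for the trace-free part of the curvature}. The operator $1+*(\,\cdot\wedge\omega^{m-2}/(m-2)!)$ has eigenvalues $0,m,2$ on $\Lambda^{1,1}_0,$ $\LA\omega\RA,$ $\Lambda^{2,0}\oplus\Lambda^{0,2}.$ Let $\Pi$ be its nonnegative square root, and let
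$$f=\Pi F.$$
A connection is HYM if and only if $f=0.$ The Bianchi identity gives
\begin{equation}\label{dstarf}
D^*F=D^*\Pi f.
\end{equation}
We write $\|\cdot\|_U$ for the $L^2$ norm over $U,$ a dot for $\partial_t,$ and $\Delta$ for the positive Laplacian. We shall use three standard results.

\smallskip\noindent\emph{Monotonicity} (\cite{Ham}; \cite[Theorem 5.7]{OW} with $\gamma=1$). For $p\in X$ and a fixed cutoff $\varphi$ near $p,$ let
$$\Phi(A;\rho)=(4\pi)^{-m}\rho^{4-n}\int|F_A|^2e^{-d(p,\cdot)^2/4\rho^2}\varphi\,dV.$$
For solutions of (YM) of bounded energy, and $\rho'=\sqrt{\rho^2+t}\leq1,$ we have
\begin{equation}\label{monotonicity}
\Phi(A(t);\rho)\leq e^{C\rho'}\Phi(A(0);\rho')+C\rho'^2.
\end{equation}

\smallskip\noindent\emph{Compactness} (\cite{HT}; \cite[Theorems 1.1--1.2]{W3}). Consider solutions of (YM) on a fixed time interval, with locally bounded energy and $\dot A\to0$ in $L^2_{loc}$ of spacetime. Along a subsequence, $|F|^2dV$ converges to a measure $\mu$ independent of time. The set $\Sigma$ where the Gaussian density of $\mu$ is at least a constant $\eps_0>0$ is closed, with locally finite $\cH^{n-4}$-measure. Off $\Sigma,$ the solutions converge smoothly modulo gauge to a static Yang-Mills connection. The proof uses only monotonicity and $\eps$-regularity, so it applies equally to a smoothly convergent sequence of metrics.

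\smallskip\noindent\emph{Extension} (\cite{BS}). A HYM connection of locally finite energy, defined off a closed set of locally finite $\cH^{n-4}$-measure, determines a reflexive sheaf whose local sections are locally bounded. Conversely, a stable reflexive sheaf on $X$ carries a unique such connection, smooth where the sheaf is locally free. (For bundles this is the theorem of Donaldson \cite{D2} and Uhlenbeck-Yau \cite{UY}.)

\subsection{The family}

Let $Y_1,Y_2,Y_3$ be the Pauli matrices, and $Y_i=0$ for $i>3.$ If $m\geq4,$ let $\Gamma$ be the trivial group. If $m=3,$ let $\Gamma=\{\pm1,\pm\sqrt{-1}\,Y_j\}$ be the quaternion group. It acts irreducibly on $\C^2.$ By conjugation, it acts on $(Y_1,Y_2,Y_3)$ through the sign changes of determinant one, and we let it act on $\C^3\subset\PP^3$ in the same way.

\begin{defn}\label{def:suitable}
We call $(X,\omega)$ \emph{suitable} if there is a finite holomorphic map $\phi=[x_0:\dots:x_m]:X\to\PP^m,$ unramified over the origin of $\C^m,$ such that $[\omega]$ is a multiple of $c_1(L)$ for $L=\phi^*\cO(1).$ We let $S=\phi^{-1}(0)$ and fix $p\in S.$ If $m=3,$ we also require that the action of $\Gamma/\pm1$ lift to an action on $X$ by holomorphic isometries fixing $p.$
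\end{defn}

Every projective manifold of dimension $m\geq4$ with a Hodge metric is suitable, by generic projection. On a suitable $X,$ define $\Gamma$-equivariant sheaves $\cF$ and $\cE_w,$ for $w\in\C,$ by
\begin{align*}
&0\to L^{-1}\to\cO\otimes\C^m\to\cF\to0, && 1\mapsto\textstyle\sum_{i=1}^m x_ie_i,\\
&0\to L^{-1}\otimes\C^2\to\cO\otimes\C^m\otimes\C^2\to\cE_w\to0, && v\mapsto\textstyle\sum_{i=1}^m e_i\otimes(x_i-wx_0Y_i)v.
\end{align*}
The $\cE_w$ form a flat family with $\cE_0=\cF\otimes\C^2.$ The sheaf $\cF$ is reflexive, with singular set $S.$ For $w\neq0,$ the sheaf $\cE_w$ is locally free, because the $Y_i$ have no common eigenvector.

\begin{lemma}
The sheaves $\cF$ and $\cE_w,$ for $w\neq0,$ are slope-stable.
\end{lemma}
\begin{proof}
Suppose first that $X=\PP^m.$ Then $\cF$ restricts to the stable bundle $T_{\PP^{m-1}}(-1)$ on a general hyperplane, so it is stable. A destabilizing subsheaf of $\cE_w$ of rank $l<2m-2$ gives a nonzero section of $\Lambda^l\cE_w(-d)$ with $d\geq l/(m-1).$ If $l\leq m-1,$ there is no such section: $\Lambda^l\cE_w$ has a resolution of length $l$ whose $i$-th term is a sum of copies of $\cO(-i),$ and $H^i(\cO(-i-d))=0.$ If $l\geq m,$ then $d\geq2,$ and we obtain a section of $\Lambda^l\cE_w(-2)=\Lambda^{2m-2-l}\cE_w^*.$ This is a constant form on $\C^m\otimes\C^2$ annihilated by all the relations. The relations span $\C^m\otimes\C^2,$ so it vanishes.

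In general, the sheaves are pulled back from $\PP^m$ by a finite map, hence polystable \cite[Lemma 3.2.3]{HuL}. Since $H^1(X,L^{-1})=0,$ any endomorphism lifts to the resolution. Comparing coefficients of the $x_i$ shows that it is a scalar in the case of $\cF.$ In the case of $\cE_w,$ it is induced by an endomorphism of $\C^2$ commuting with the $Y_i,$ and so is again a scalar.
\end{proof}

Let $A_w$ be the HYM connection on $\cE_w,$ for $w\neq0.$ All of these bundles have the same underlying Hermitian bundle $E.$ Let $A_*$ be the HYM connection on the bundle $E_0=\cF\otimes\C^2$ over $X\setminus S$ induced by that of $\cF,$ and let $F_*$ be its curvature. By uniqueness, these connections are $\Gamma$-invariant.

\subsection{The cone}

Let $Q$ be the bundle over $\C^m\setminus\{0\}$ with fibre $\C^m/\C z$ at $z,$ and $h$ its quotient metric. The metric $|z|^{2/(m-1)}h$ is HYM, with trivial determinant. Let $A_\diamond$ be the induced connection on
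$$W=Q\otimes\C^2.$$
It is pulled back from the unit sphere, its curvature $F_\diamond$ is nonzero, and its parallel endomorphisms are $1\otimes\End\C^2.$ Its Gaussian energy at the origin is a constant $\Theta,$ independent of scale.

Choose $\Gamma$-equivariant holomorphic normal coordinates $z$ at $p.$ Let $r$ be a Lipschitz function on $X$ equal to $|z|$ near $p$ and comparable to $d(p,\cdot).$ Put
$$B_\rho=\{r<\rho\},\qquad\Omega_\rho=B_{2\rho}\setminus B_\rho,\qquad Z=r\partial_r.$$

\begin{prop}\label{prop:family}
(a) There is a sequence $w\to0$ along which $|F_{A_w}|^2dV\to|F_*|^2dV$ as measures on $X.$ There are equivariant isometries $\iota_w:E_0\to\cE_w,$ defined on an exhaustion of $X\setminus S,$ with $\iota_w^*A_w\to A_*$ in $C^\infty_{loc}.$

(b) There are $\alpha\in(0,1]$ and an equivariant isometry $E_0\cong W$ near $p,$ compatible with the factor $\C^2,$ for which
\begin{equation}\label{rate}
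r^{l+1}|\nabla^l(A_*-A_\diamond)|\leq C_l\,r^\alpha\qquad(l\geq0).
\end{equation}
\end{prop}
\begin{proof}
Suppose stable bundles converge in a flat family to a slope-semistable sheaf with Jordan-H\"older graded sheaf $\mathrm{Gr}.$ Greb, Sibley, Toma, and Wentworth \cite[Theorem 1.2 and \S4]{GSTW} prove that any Uhlenbeck limit of their HYM connections is the HYM connection on $\mathrm{Gr}^{**},$ and that the energy lost is given by the codimension-two cycle of $\mathrm{Gr}^{**}/\mathrm{Gr}.$ Here $\mathrm{Gr}=\cE_0$ is reflexive, which gives (a) apart from equivariance.

If $m=3,$ the actions of $\Gamma$ transported by $\iota_w$ subconverge to an action preserving $A_*.$ Since $\cF$ is simple, this is the product of the given action on $\cF$ with a representation on $\C^2.$ The element $-1$ acts by $-1,$ so the representation is the standard one. After composing with a parallel isometry, $\iota_w$ is therefore asymptotically equivariant. We average over $\Gamma$ and take the unitary part.

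Near $p$ we have $\cF\cong Q,$ the pullback of a stable bundle on $\PP^{m-1}.$ In this situation (\ref{rate}) is the main theorem of Jacob, S\'a Earp, and Walpuski \cite{JSW}. Their isometry is the square root of the ratio of the two metrics, so it is equivariant.
\end{proof}

\section{Linear theory on the cone}\label{sec:linear}

In this section, $\beta$ denotes a $\Gamma$-invariant $\End W$-valued 1-form on $\C^m\setminus\{0\},$ and all operators are those of $A_\diamond.$ Let $\cD\beta=(\Pi D\beta,D^*\beta).$ Linearizing (\ref{dstarf}) and applying the Weitzenb\"ock formula, we obtain
\begin{equation}\label{Ldef}
\cL:=\cD^*\cD=\nabla^*\nabla-2[F_\diamond\cdot\ ]=-\partial_r^2-\frac{n-1}{r}\partial_r+\frac{\cA}{r^2}.
\end{equation}
Here $[F\cdot\beta]_i=[F_{ij},\beta_j],$ and $\cA$ is a self-adjoint elliptic operator on the unit sphere, acting on the Cartesian components of $\beta.$

Let $\varphi$ be a unit eigensection of $\cA,$ and write its eigenvalue as $\kappa^2-(m-1)^2.$ For $\beta=r^{1-m}\psi(\log r)\varphi,$ with $\psi$ compactly supported, we have
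\begin{equation}\label{radialform}
\|\cD\beta\|^2=\int(\psi'^2+\kappa^2\psi^2).
\end{equation}
Hence $\kappa^2\geq0,$ and we take $\kappa\geq0.$ If $\kappa=0,$ then letting $\psi\to1$ slowly shows that $\cD(r^{1-m}\varphi)=0.$ Let $\delta_0$ be the minimum of $1$ and the least positive $\kappa.$ Fix $\theta\in(0,1)$ with
\begin{equation}\label{thetadef}
1-\theta<\min(\delta_0,\alpha).
\end{equation}

\begin{lemma}\label{lemma:weighted}
For $\beta$ compactly supported in $\C^m\setminus\{0\},$ we have
$$\|r^{-\theta}\beta\|+\|r^{1-\theta}\nabla\beta\|\leq C\|r^{1-\theta}\cD\beta\|.$$
\end{lemma}
\begin{proof}
Write $\beta=r^{\theta-m}\psi$ and pass to the cylinder, with variable $\log r.$ After Fourier transform, $\cL$ becomes multiplication by $\kappa^2+(\xi+i(1-\theta))^2.$ Since $\kappa\neq1-\theta,$ this has modulus at least $c(1+\kappa^2+\xi^2).$ Hence the weighted $H^1$ norm of $\beta$ is bounded by the weighted $H^{-1}$ norm of $\cD^*\cD\beta.$
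\end{proof}

For $l\geq0,$ let $L^{(\kappa)}_l$ be the Laguerre polynomial. The \emph{mode}
$$P=r^{1-m+\kappa}(-t)^l\,L_l^{(\kappa)}\!\left(\frac{r^2}{-4t}\right)\varphi$$
solves $(\partial_t+\cL)P=0$ for $t<0.$ Its components are parabolically homogeneous of \emph{degree} $d=1-m+\kappa+2l.$ For each $t<0,$ the modes form an orthogonal basis of $L^2(e^{r^2/4t}dV).$ Near the origin,
\begin{equation}\label{modebounds}
|P|\leq Cr^{1-m},\qquad|\cD P|\leq Cr^{\delta_0-m}.
\end{equation}

\begin{defn}
Let $\cU$ be the finite-dimensional real span of the skew-Hermitian modes of degree $d\leq-1,$ with the $L^2(e^{-r^2/4}dV)$ inner product at $t=-1.$ Fix $\sigma\in(0,1)$ such that no mode has degree in $(-1,\sigma-1].$
\end{defn}

Scalar-valued modes have degree at least zero, so the elements of $\cU$ are trace-free.

\begin{prop}\label{prop:ancient}
Let $1\leq\tau\leq\infty,$ and let $\beta$ be a smooth solution of $(\partial_t+\cL)\beta=0$ on $(\C^m\setminus\{0\})\times(-\tau,0).$ Assume:
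\begin{itemize}
\item[(i)] $\|\beta(t)\|_{B_\rho}\leq C\rho^{m-1+\sigma}$ for $\rho\geq1$ and $t\geq-\rho^2;$
\item[(ii)] the $L^2$ norm of $\cD\beta$ over $B_\rho\times(\max(-\tau,-\rho^2),0)$ is finite and grows polynomially in $\rho;$
\item[(iii)] $r^{-\theta}\beta(t)\in L^2(B_1)$ for almost every $t;$
\item[(iv)] for each $t,$ the form $\beta+\beta^*$ is the covariant derivative of a section;
\item[(v)] if $\tau<\infty,$ then $\beta(t)$ converges weakly, as $t\searrow-\tau,$ to $u(\cdot,-\tau)$ for some $u\in\cU.$
\end{itemize}
Then $\beta\in\cU.$
\end{prop}
\begin{proof}
For a mode $P$ of degree $d,$ the form $\xi=(-t)^{-d-m}e^{r^2/4t}P$ solves $\dot\xi=\cL\xi$ and obeys (\ref{modebounds}). We claim that $c_P=\int\LA\beta,\xi\RA$ is independent of $t.$

Let $\chi$ be a logarithmic cutoff vanishing near the origin, tending to $1,$ with $|d\chi|\leq1/r$ and $\int r^{2-n}|d\chi|^2\to0.$ Then $\cD(\chi\xi)\to\cD\xi$ in $L^2.$ Testing the equation against $\chi\xi$ and using (i) and (ii), we obtain
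$$\frac{d}{dt}c_P=\int\LA\beta,\cL\xi\RA-\int\LA\cD\beta,\cD\xi\RA.$$
At a time when (iii) holds, the right side is bounded by the limit of
$$C\int|d\chi||\beta||\cD\xi|\leq C\|r^{-\theta}\beta\|_{B_1}\|r^{\theta-1+\delta_0-m}\|_{\operatorname{supp}d\chi}.$$
This limit is zero by (\ref{thetadef}), proving the claim.

If $\tau<\infty,$ it follows that $\beta=u.$ If $\tau=\infty,$ then evaluating at $t=-\rho^2$ and using (i) gives $|c_P|\leq C\rho^{\sigma-1-d}.$ Thus $c_P=0$ for $d>-1,$ and $\beta$ is a finite sum of modes of degree at most $-1.$

It remains to show that $\beta+\beta^*=0.$ Let $P$ be its homogeneous component of degree $d\leq-1.$ Since (iv) is invariant under dilation, $P(\cdot,-1)=\nabla g$ for a section $g.$ We have $|g|\leq Cr^{2-m}$ near the origin, and we may take $g$ orthogonal to the parallel sections in $L^2(e^{-r^2/4}dV).$ Homogeneity gives $\cL P+\frac12\nabla_ZP=\frac d2P$ at $t=-1.$ Since $\cL\nabla g=\nabla\nabla^*\nabla g$ and $\iota_ZF_\diamond=0,$ the section
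$$\nabla^*\nabla g+\tfrac12\nabla_Zg-\tfrac{d+1}2g$$
is parallel. Pairing it with $g$ yields $\int|\nabla g|^2e^{-r^2/4}=\frac{d+1}2\int|g|^2e^{-r^2/4}\leq0.$
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

The derivative of $A_\diamond$ under translation decays like $r^{-2}.$ The next result says that nothing approaches the cone faster. It is the only place where the symmetry $\Gamma$ is needed.

\begin{thm}\label{thm:liouville}
Let $\Sigma\subset\C^m$ be a compact set of finite $\cH^{n-4}$-measure containing the origin. Let $A_\infty$ be a $\Gamma$-invariant HYM connection of locally finite energy and flat determinant, on a bundle $E_\infty\to\C^m\setminus\Sigma$ of rank $2m-2.$ Let $s:W\to E_\infty$ be a bounded equivariant section with $\nabla^*\nabla s=0.$ Assume that, for some $\delta\in(0,1)$ and all large $r,$
\begin{equation}\label{fastdecay}
|s^*s-1|\leq\tfrac12,\qquad|\nabla s|\leq Cr^{-2-\delta}.
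\end{equation}
Then $\nabla s=0.$
\end{thm}
\begin{proof}
In Steps 1--4 we use only (\ref{fastdecay}) to construct a parallel isomorphism $v:W\to E_\infty$ with $v-s\to0$ at infinity. This suffices: $|s-v|^2$ is then bounded and subharmonic off the polar set $\Sigma,$ and so it vanishes by the maximum principle.

\smallskip\noindent\emph{Step 1: extension to $\PP^m.$} Let $H\subset\PP^m$ be the hyperplane at infinity, and $V=T_H(-1)\otimes\C^2.$ The bundle $W$ extends across $H$ as the pullback of $V$ under projection from the origin. The metric $h$ extends smoothly, and induces the same norm on $\End W$ as the cone metric.

Near $H,$ the map $s$ identifies the holomorphic structure of $E_\infty$ with $\dbar+\vartheta,$ where $\vartheta=s^{-1}\nabla^{0,1}s.$ In the coordinates $\zeta=1/z_1,$ $y_i=z_i/z_1,$ assumption (\ref{fastdecay}) gives
\begin{equation}\label{varthetabounds}
|\vartheta(\partial_{\bar\zeta})|\leq C|\zeta|^\delta,\qquad|\vartheta(\partial_{\bar y_i})|\leq C|\zeta|^{1+\delta}.
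\end{equation}
Thus $\vartheta$ extends continuously by zero, and $\dbar\vartheta+\vartheta\wedge\vartheta=0$ holds across $H$ in the sense of distributions.

We recall the standard construction of holomorphic frames. On a ball, Henkin's formula \cite{HeL} reads $\psi=\dbar\mathsf T_1\psi+\mathsf T_2\dbar\psi$ for $(0,1)$-forms, with $\mathsf T_i$ bounded on $C^0$ by a multiple of the radius. On a small ball centered on $H,$ the map $g\mapsto1-\mathsf T_1(\vartheta g)$ is therefore a contraction for the norm $\|g\|_{C^0}+\|\dbar g\|_{C^0}.$ For its fixed point, $e=\dbar g+\vartheta g$ satisfies $e=-\mathsf T_2(\vartheta\wedge e),$ so $e=0.$

These continuous frames extend $E_\infty$ holomorphically across $H.$ By (\ref{varthetabounds}), their restrictions to $H$ are holomorphic frames of $V.$ Together with \cite{BS}, we obtain an equivariant reflexive sheaf $\cB$ on $\PP^m,$ locally free near $H,$ with $\cB|_H=V.$

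\smallskip\noindent\emph{Step 2: we may assume $H^1(\cB(-1))=0.$} Consider the exact sequences
$$H^1(\cB(k-1))\to H^1(\cB(k))\to H^1(V(k))\to H^2(\cB(k-1))\to H^2(\cB(k)).$$
Since $\cB$ is reflexive, $H^1(\cB(k))=0$ for $k\ll0.$ If $m\geq4,$ then $H^1(V(k))=0$ for all $k,$ and we are done.

If $m=3,$ then $H^1(V(k))=0$ for $k\neq-2,$ while $H^1(V(-2))\cong\C^2$ is an irreducible representation of $\Gamma.$ Hence $H^1(\cB(-2))$ is a subrepresentation of $H^1(V(-2)).$ If it is zero, then $H^1(\cB(-1))=0.$ Otherwise it is everything, and $H^2(\cB(k-1))\to H^2(\cB(k))$ is injective for all $k.$ By Serre vanishing, $H^2(\cB(k))=0$ for all $k.$ Serre duality then gives
$$H^1(\cB^*(-1))\subset\mathrm{Ext}^1(\cB,\cO(-1))=H^2(\cB(-3))^*=0.$$
Now for $m=3,$ there is a parallel equivariant isomorphism $W^*\cong W,$ which extends to $V^*(1)\cong V.$ The dual connection, with the inverse transpose of $s,$ satisfies (\ref{fastdecay}), and its sheaf is $\cB'=\cB^*(1).$ We have just shown that $H^1(\cB'(-2))=0.$ We may therefore carry out Steps 3 and 4 for the dual, and take the inverse transpose of the result.

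\smallskip\noindent\emph{Step 3: a holomorphic map.} By Step 2, each $e\in\C^m\otimes\C^2=H^0(V)$ lifts, linearly in $e,$ to a section $\tilde e\in H^0(\cB).$ Near $H,$ write $s^{-1}\tilde e=e+e'.$ Then $e'$ is continuous, vanishes on $H,$ and satisfies $\dbar e'=-\vartheta(e+e').$ By the first bound in (\ref{varthetabounds}) and the Cauchy formula in $\zeta,$ we have
$$e'=\zeta\,e''(y)+O(|\zeta|^{1+\delta}).$$
By the second bound, $e''$ is a holomorphic section of $V(-1).$ But $H^0(V(k))=0$ for $k<0,$ so $e''=0.$

Given $\xi\in\C^2,$ the section $\sum_iz_i\,\widetilde{e_i\otimes\xi}$ is therefore $O(|\zeta|^\delta),$ and defines an element of $H^0(\cB(-1)).$ This group vanishes, again because $H^0(V(k))=0$ for $k<0.$ Hence $e\mapsto\tilde e$ descends to a holomorphic map $v:W\to E_\infty,$ with $s^{-1}v\to1$ at infinity.

\smallskip\noindent\emph{Step 4: $v$ is parallel.} By (\ref{fastdecay}), $s^*s$ converges at infinity to a positive parallel endomorphism $K.$ Let $v_1=vK^{-1/2},$ so that $v_1^*v_1\to1.$ The function $|v_1|^2$ is subharmonic, and bounded by \cite{BS}, so $|v_1|^2\leq2m-2.$ The determinant of $v_1$ is a bounded holomorphic function, so $|\det v_1|\equiv1.$ By the inequality of arithmetic and geometric means, $v_1$ is unitary. A unitary holomorphic map is parallel.
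\end{proof}

\section{Comparison with the singular connection}\label{sec:comparison}

Let $A(t)$ be a smooth $\Gamma$-invariant solution of (YM) on $X\times[0,T].$ We couple it with $A_*$ to obtain a connection $\nabla$ on $\Hom(E_0,E)$ over $X\setminus S.$ Let $s_0$ be an equivariant section, compactly supported in $X\setminus S,$ with $s_0^*s_0\leq1.$ Define $s$ by
$$\dot s=-\nabla^*\nabla s,\qquad s(0)=s_0,$$
taking values in the $H^1$-closure of the compactly supported sections. Since $A(t)-A(0)$ is smooth on $X,$ this is a lower-order perturbation of a fixed self-adjoint problem. Thus $s$ is continuous in $H^1,$ has $\dot s\in L^2,$ and depends continuously on $A.$ It is smooth away from $S.$ Put
$$b=\nabla s,\qquad a=s^*b,\qquad q=2m-2-|s|^2.$$
Where $s$ is nearly unitary, $a$ is essentially $A-A_*$ in the gauge $s.$

\begin{lemma}
We have $s^*s\leq1,$ and the identities
\begin{gather}
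Db=Fs-sF_*,\qquad\Pi Db=fs,\qquad D^*b=-\dot s,\label{bidentities}\\
a+a^*=\nabla(s^*s),\qquad Da=s^*Db+b^*\wedge b,\qquad D^*a=-s^*\dot s+O(|b|^2),\label{aidentities}\\
(\partial_t+\nabla^*\nabla)b_i=2\big(F_{ij}b_j-b_j(F_*)_{ij}\big)-\mathrm{Ric}_{ij}b_j.\label{bequation}
\end{gather}
Moreover, $(\partial_t+\Delta)q=2|b|^2$ holds weakly on all of $X.$
\end{lemma}
\begin{proof}
We have $(\partial_t+\nabla^*\nabla)(s^*s)=-2\sum b_i^*b_i.$ The maximum principle on an exhaustion gives $s^*s\leq1,$ and the trace gives the equation for $q.$ It holds across $S$ because $S$ has zero capacity. Both (\ref{bidentities}) and (\ref{aidentities}) follow from the definitions.

Let $G$ be the curvature of $\nabla.$ Commuting derivatives, we have
$$\partial_tb_i=\nabla_i\nabla_j\nabla_js+\dot A_is=\nabla_j\nabla_jb_i+2G_{ij}b_j-\mathrm{Ric}_{ij}b_j+(\nabla_jG_{ij})s+\dot A_is.$$
The last two terms cancel, since $A$ solves (YM) and $A_*$ is Yang-Mills.
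\end{proof}

We measure the distance from $A_*$ at scale $\rho$ by
$$N(\rho,t)^2=\int_X\left(\rho^{2-n}|b(t)|^2+\rho^{4-n}|f(t)|^2\right)e^{-r/\rho}\,dV.$$

\begin{lemma}\label{lemma:energy}
For $t_1\leq t_2\leq t_1+\rho^2,$ we have
$$N(\rho,t_2)^2+\int_{t_1}^{t_2}\!\!\int_X\left(\rho^{2-n}|\dot s|^2+\rho^{4-n}|\dot A|^2\right)e^{-r/\rho}\leq CN(\rho,t_1)^2.$$
At almost every time, we also have
\begin{equation}\label{caccioppoli}
\|b\|_{B_\rho}^2\leq C\rho^{n-2}+C\rho^m\|\dot s\|_{B_{2\rho}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $e=e^{-r/\rho},$ so $|de|\leq Ce/\rho.$ We have $\dot f=\Pi D\dot A$ and $\dot b=\nabla\dot s+\dot As.$ Integrating by parts and using (\ref{dstarf}), we obtain
\begin{align*}
\frac d{dt}\int e|f|^2&\leq-\int e|\dot A|^2+\frac C{\rho^2}\int e|f|^2,\\
\frac d{dt}\int e|b|^2&\leq-\int e|\dot s|^2+\frac C{\rho^2}\int e|b|^2+\rho^2\int e|\dot A|^2.
\end{align*}
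Add $2\rho^2$ times the first inequality to the second, and apply Gr\"onwall's lemma. For (\ref{caccioppoli}), test the equation against $s$ times a squared cutoff, and use $s^*s\leq1.$
\end{proof}

\section{Initial data}\label{sec:data}

For each $k\in\mathbb N,$ we define a family of initial connections parametrized by $u\in\cU$ with $|u|\leq2.$ We make the following choices in order, each sufficiently small in terms of the previous ones.
\begin{enumerate}
\item A radial logarithmic cutoff $\chi\in C_c^\infty(\C^m\setminus\{0\}),$ with $|d\chi|\leq1/r,$ such that $\chi\to1$ and $\int_{B_1}r^{2-n}|d\chi|^2\to0$ as $k\to\infty.$
\item A scale $R\leq1/k.$ We set $T=R^2.$
\item An amplitude $\eta\leq1/k.$ Let $a_u$ be the $\End E_0$-valued 1-form, supported near $p,$ whose pullback under $z\mapsto Rz$ is $\eta\chi\,u(\cdot,-1).$
\item An invariant cutoff $\psi,$ which vanishes near $S$ and equals $1$ outside a small neighborhood of $S$ disjoint from the support of $a_u.$
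\item A parameter $w$ from Proposition \ref{prop:family}.
\end{enumerate}
Let $s_0=\psi\iota_w,$ and let $A(t)$ be the solution of (YM) with
$$A(0)=A_w+s_0a_us_0^*.$$

\begin{lemma}\label{lemma:data}
The choices can be made so that, uniformly in $|u|\leq2$:
\begin{itemize}
\item[(a)] $\|A(0)-A_w\|_{C^k}+\|f(0)\|_{C^k}\leq1/k;$
\item[(b)] $N(\rho,0)\leq C_*\eta$ for all $\rho\geq R,$ with $C_*$ independent of $k;$
\item[(c)] $R^{-n}\int q(0)\to0$ and $\eta^{-1}R^{1-m}\|a(0)-a_u\|_X\to0$ as $k\to\infty;$
\item[(d)] $\limsup_{k}\Phi(A(t_k);\rho_k)\leq\Theta,$ whenever $\rho_k\to0$ and $t_k\leq T$ lies in the interval of existence.
\end{itemize}
In particular, $\|F(t)\|_{B_\rho}\leq C\rho^{m-2}$ for all $\rho,$ all such $t,$ and $k$ large.
\end{lemma}
\begin{proof}
On the support of $a_u,$ the map $s_0$ is unitary and $s_0^*A_w\to A_*$ smoothly as $w\to0.$ Thus (a) holds for $\eta$ small. Next, $b(0)-s_0a_u$ is the derivative of $s_0$ with respect to $A_w$ and $A_*.$ Its $L^2$ norm and $\int q(0)$ are made as small as we wish by the last two choices. This gives (c).

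For (b), dilate so that $R=1.$ Up to errors which are negligible by the order of the choices, $b(0)$ and $f(0)$ have the norms of $\eta\chi u$ and $\eta\Pi D(\chi u).$ These are bounded by $C\eta$ in $L^2(B_1),$ by (\ref{modebounds}) and the choice of $\chi.$ Outside $B_1,$ they are bounded pointwise by $C\eta r^{-1}$ and $C\eta r^{-2},$ since $u$ consists of modes of degree at most $-1.$ This gives (b).

For (d), by (\ref{monotonicity}) it suffices to take $t_k=0.$ For $\eta$ small, the perturbation changes $\Phi$ by at most $1/k$ at every scale. Applying (\ref{monotonicity}) to the static solution $A_w,$ we have $\Phi(A_w;\rho_k)\leq e^{C\rho}\Phi(A_w;\rho)+C\rho^2$ for fixed $\rho\geq\rho_k.$ By Proposition \ref{prop:family}, the right side tends to $\Theta$ as first $k\to\infty$ and then $\rho\to0.$
\end{proof}

Fix $\Lambda$ with $\Lambda^\sigma\geq4.$ For $j\in\mathbb Z,$ put
$$R_j=\Lambda^{-j}R,\qquad t_j=\max(T-R_j^2,0),\qquad\eta_j=\Lambda^{-\sigma j}\eta,\qquad N_j=N(R_j,t_j).$$
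For $j\geq0,$ restrict $a(t_j)$ to a fixed coordinate ball, pull it back under $z\mapsto R_jz,$ and extend by zero. Let $U_j\in\cU$ be $\eta_j^{-1}$ times the orthogonal projection of this form onto $\cU,$ at $t=-1.$ By Lemma \ref{lemma:data},
\begin{equation}\label{initialstep}
N_j\leq C_*\eta_j\quad(j\leq0),\qquad U_0-u\to0\ \text{ uniformly as }k\to\infty.
\end{equation}
Let $\cM:\cU\to\cU$ multiply a mode of degree $d$ by $\Lambda^{\sigma-1-d}.$ This operator is symmetric, with $\cM\geq4.$ It is the map $U_j\mapsto U_{j+1}$ for the linearized flow.

\begin{lemma}\label{lemma:q}
Let $j\geq0,$ and suppose that the flow is smooth on $[0,T],$ with $N_i\leq C_0\eta_i$ for $i\leq j.$ Then for $t\in[t_j,T],$
$$R_j^{-n}\int_{B_{R_j}}q(t)\leq CR^{-n}\int q(0)+CC_0^2\eta^2.$$
\end{lemma}
\begin{proof}
Let $\mathsf k_\tau$ be the scalar heat kernel based at $p.$ Since $q\geq0,$ the left side is bounded by a constant times
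$$\int\mathsf k_{R_j^2}\,q(t)=\int\mathsf k_{R_j^2+t}\,q(0)+2\int_0^t\!\!\int\mathsf k_{R_j^2+t-t'}|b(t')|^2\,dV\,dt'.$$
We have $R_j^2+t\geq R^2,$ which bounds the first term. Divide $[0,t]$ at the times $t_0,\dots,t_j.$ On the interval starting at $t_i,$ the kernel is at most $CR_i^{-n}e^{-r/R_i}.$ By Lemma \ref{lemma:energy}, this interval contributes at most $CN_i^2.$ Now sum over $i.$
\end{proof}

\section{Linearization at each scale}\label{sec:step}

This section proves our main technical result.

\begin{thm}\label{thm:step}
There is a constant $C_1$ with the following property. Given $C_0,\delta>0,$ let $k$ be sufficiently large. Suppose that $|u|\leq2$ and $j\geq0,$ that the flow is smooth on $[0,T],$ and that $N_i\leq C_0\eta_i$ for all $i\leq j.$ Then
$$|U_{j+1}-\cM U_j|\leq\delta,\qquad N_{j+1}\leq(C_1|U_j|+\delta)\,\eta_{j+1}.$$
\end{thm}

We argue by contradiction, taking a sequence $k\to\infty$ with parameters $u$ and $j$ depending on $k.$ We pass to subsequences freely. Rescale parabolically so that $R_j=1$ and the final time is $0,$ and \emph{write $\eta$ for $\eta_j$ throughout this section}. The flows are then defined on $[-\Lambda^{2j},0],$ where $\Lambda^{2j}\to\tau\in[1,\infty].$ The metric converges to the flat one, and $A_*$ to $A_\diamond.$ For $\rho\geq1$ and $t\geq-\rho^2,$ Lemma \ref{lemma:energy} gives
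\begin{equation}\label{growth}
N(\rho,t)^2+\int_t^0\!\!\int_{B_\rho}\left(\rho^{2-n}|\dot s|^2+\rho^{4-n}|\dot A|^2\right)\leq C\eta^2\rho^{2\sigma}.
\end{equation}
Let $J$ denote a compact subinterval of $(-\tau,0).$ By Lemma \ref{lemma:q}, the average of $q$ over any fixed ball tends to zero, uniformly for $t\in J.$

\subsection{Blowup limits}\label{ss:limits}

Let $t_k\in J,$ and let $\rho_k$ be a bounded sequence with $\eta=o(\rho_k^{m-2}).$ Rescale further by $\rho_k$ about $(p,t_k).$ By Lemma \ref{lemma:data}, the rescaled flows have locally bounded energy. By (\ref{growth}), both $f$ and $\dot A$ tend to zero in $L^2_{loc}$ of spacetime.

The compactness theorem gives a limit measure $\mu,$ a closed set $\Sigma\subset\C^m$ to which we add the origin, and a limit HYM connection $A_\infty$ on $\C^m\setminus\Sigma.$ The action of $\Gamma$ passes to the limit. Since $s$ is a bounded solution of the heat equation, it converges smoothly off $\Sigma.$ We write $s_\infty$ for the limit at the central time.

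\begin{lemma}\label{lemma:neck}
Given $J,$ $\bar\rho,$ and $\eps'>0,$ there is $\eps>0$ as follows. Suppose that $k\geq1/\eps,$ $t\in J,$ $\rho\leq\bar\rho,$ $\eta\leq\eps\rho^{m-2},$ and
$$\rho^{1-m}\|b(t)\|_{\Omega_\rho}+\rho^{-n}\int_{\Omega_\rho}q(t)\leq\eps.$$
Then $|s^*s-1|+r|b|\leq\eps'$ on $\Omega_\rho$ at time $t.$ Moreover, $|F|\leq C\rho^{-2}$ on $(B_{4\rho}\setminus B_{\rho/2})\times[t-c\rho^2,t].$
\end{lemma}
\begin{proof}
If not, take counterexamples with $\eps\to0$ and form the blowup limit. Then $s_\infty$ is a parallel isometry on $\Omega_1\setminus\Sigma,$ so $|F_{A_\infty}|^2=|F_\diamond|^2$ there. Both functions are real-analytic on the connected set $\C^m\setminus\Sigma,$ so they agree throughout it. Hence $\mu\geq|F_\diamond|^2dV.$

By Lemma \ref{lemma:data}(d), the Gaussian integral of $\mu$ is at most $\Theta.$ Therefore $\mu=|F_\diamond|^2dV,$ and $\Sigma=\{0\}.$ The convergence is thus smooth away from the origin, which gives a contradiction.
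\end{proof}

The lemma applies at every fixed scale, with $\eps'\to0.$ By (\ref{growth}) and interior estimates for the linear equation (\ref{bequation}), all derivatives of $b/\eta$ are bounded on compact subsets of $(\C^m\setminus\{0\})\times(-\tau,0).$ Using (\ref{bidentities})--(\ref{bequation}), we conclude that on these sets, smoothly,
\begin{equation}\label{betalimit}
\frac a\eta\to\beta,\qquad\frac{(s^*fs,\,-s^*\dot s)}\eta\to\cD\beta,\qquad\text{where }(\partial_t+\cL)\beta=0.
\end{equation}

\subsection{Non-concentration of $b$}

Call a sequence of times $t_k\in J$ \emph{good} if $\|\dot s(t_k)\|_{B_4}+\|\dot A(t_k)\|_{B_4}=O(\eta).$ At such times, let $K$ be the $L^2(\Omega_1)$ projection of $s^*s$ onto the parallel endomorphisms $1\otimes\End\C^2.$ Then $K\to1,$ and $K$ commutes with $F_*.$ Put
$$\Xi=F-sK^{-1}F_*s^*.$$

\begin{prop}\label{prop:hardy}
At good times, $\|r^{-\theta}b\|_{B_1}+\|r^{1-\theta}\Xi\|_{B_1}=O(\eta).$
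\end{prop}
\begin{proof}
Let $\gamma=m-1-\theta,$ so $\gamma>m-2.$ Put $I(\rho)=\|r^{-\theta}b\|_{B_4\setminus B_\rho},$ and fix a small $\eps_1>0.$ Let $\rho_1$ be the least number which is at least $\eta^{1/\gamma}$ and satisfies
$$I(\rho)\leq\eps_1\rho^\gamma\quad\text{for all }\rho\in[\rho_1,1].$$
By (\ref{growth}), $\rho_1\to0.$ Also $\eta=o(\rho_1^{m-2}).$ For $\rho_1\leq\rho\leq2,$ we have
$$\rho^{1-m}\|b\|_{\Omega_\rho}\leq C\eps_1(\rho_1/\rho)^\gamma.$$
Since $|dq|\leq C|b|,$ applying the Poincar\'e inequality on successive dyadic annuli shows that the average of $q$ over $\Omega_\rho$ is at most $C\eps_1+o(1).$ Hence Lemma \ref{lemma:neck} applies for all these $\rho,$ with $\eps'$ as small as we wish if $\eps_1$ is small.

On $B_4\setminus B_{\rho_1},$ the norms $|a|$ and $|b|$ are therefore comparable. By (\ref{rate}), (\ref{bidentities}), and (\ref{aidentities}), we have there
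$$|\cD a|\leq C(|f|+|\dot s|)+C\eps'\frac{|a|}r+o(1)\left(|\nabla a|+\frac{|a|}r\right).$$
Apply Lemma \ref{lemma:weighted} to $a,$ cut off on $\Omega_{\rho_1}$ and $\Omega_1,$ and absorb the small terms. This gives
\begin{equation}\label{neckestimate}
\|r^{-\theta}b\|_{B_1\setminus B_{2\rho_1}}+\|r^{1-\theta}\nabla a\|_{B_1\setminus B_{2\rho_1}}\leq C\|r^{-\theta}b\|_{\Omega_{\rho_1}}+O(\eta).
\end{equation}

We claim that $\rho_1^\gamma=O(\eta).$ Suppose instead that $\eta=o(\rho_1^\gamma).$ Then $I(\rho_1)=\eps_1\rho_1^\gamma$ by minimality, and (\ref{neckestimate}) gives $\|r^{-\theta}b\|_{\Omega_{\rho_1}}\geq c\rho_1^\gamma.$ Form the blowup limit at scale $\rho_1.$ By Lemma \ref{lemma:neck}, we have $\Sigma\subset B_1,$ and outside $B_1$ we have $|F_{A_\infty}|\leq Cr^{-2}$ and $|s_\infty^*s_\infty-1|\leq\frac12.$ Moreover,
$$\nabla s_\infty\not\equiv0,\qquad r^{-\theta}\nabla s_\infty\in L^2(\C^m\setminus B_1).$$
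Since the times are good and $\eta=o(\rho_1^{m-2}),$ we also have $\nabla^*\nabla s_\infty=0.$ So $\nabla s_\infty$ solves the static form of (\ref{bequation}), and the mean-value inequality gives $|\nabla s_\infty|\leq Cr^{\theta-m}$ at infinity. As $\theta-m<-2,$ this contradicts Theorem \ref{thm:liouville}. The claim is proved.

It follows that $I(\rho_1)=O(\eta),$ and both sides of (\ref{neckestimate}) are $O(\eta).$ Summing (\ref{caccioppoli}) over dyadic scales, we have
$$\|r^{-\theta}b\|^2_{B_{2\rho_1}}\leq C\rho_1^{2\gamma}+O(\eta)\rho_1^{\gamma+1-\theta}=O(\eta^2).$$
This proves the estimate for $b.$

Since $|\nabla(s^*s)|\leq C|b|,$ the Poincar\'e and Hardy inequalities now give $\|r^{-1-\theta}(s^*s-K)\|_{B_1}=O(\eta).$ Outside $B_{2\rho_1},$ we write
$$\Xi=(Db)s^{-1}+sF_*K^{-1}(K-s^*s)s^{-1},$$
so that $|\Xi|\leq C(|\nabla a|+r^{-1}|b|+r^{-2}|s^*s-K|).$ Inside, Lemma \ref{lemma:data} gives $\|r^{1-\theta}\Xi\|_{B_{2\rho_1}}\leq C\rho_1^\gamma.$ The estimate for $\Xi$ follows.
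\end{proof}

\subsection{The linear limit}

\begin{lemma}\label{lemma:identify}
We have $\beta\in\cU,$ $U_j\to\beta,$ and $U_{j+1}\to\cM\beta.$
\end{lemma}
\begin{proof}
We check the hypotheses of Proposition \ref{prop:ancient}. Both (i) and (ii) follow from (\ref{growth}) and (\ref{betalimit}). By (\ref{growth}) and Fatou's lemma, almost every $t$ is good along some subsequence, so Proposition \ref{prop:hardy} gives (iii). The first identity in (\ref{aidentities}) gives (iv).

For (v), let $\xi$ be a test form supported in a compact set $\Omega\subset\C^m\setminus\{0\}.$ We have $\dot a=\dot s^*b+s^*\nabla\dot s+s^*\dot As,$ so integration by parts gives
$$\left|\frac d{dt}\int\LA a,\xi\RA\right|\leq C_\xi\left(\|\dot s\|_\Omega+\|\dot A\|_\Omega+\|b\|_\Omega\|\dot s\|_\Omega\right).$$
By (\ref{growth}), the forms $a/\eta$ are thus weakly equicontinuous in time, up to the initial time. If $\tau<\infty,$ then $j$ is eventually constant, and (v) follows from Lemma \ref{lemma:data}(c).

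Hence $\beta\in\cU.$ At the times $-1$ and $-\Lambda^{-2},$ the forms $a/\eta$ converge weakly in $L^2_{loc}(\C^m),$ with polynomial bounds at infinity. So their Gaussian projections converge.
\end{proof}

\subsection{Non-concentration of $f$}

\begin{prop}\label{prop:pohozaev}
At good times, $\lim_{\rho\to0}\limsup_{k\to\infty}\eta^{-1}\|f\|_{B_\rho}=0.$
\end{prop}
\begin{proof}
We use a Pohozaev identity, taken relative to $A_*.$ Let $\mathsf L_Z=\iota_ZD+D\iota_Z$ be the covariant Lie derivative. By the Bianchi identity,
$$\Pi D(\iota_ZF)=\mathsf L_Zf-(\mathsf L_Z\Pi)F,\qquad\Pi D(\iota_ZF_*)=-(\mathsf L_Z\Pi)F_*.$$
Since $K$ is parallel, it follows that
$$\Pi D(\iota_Z\Xi)=\mathsf L_Zf-(\mathsf L_Z\Pi)\Xi+O(|b||\iota_ZF_*|).$$
The field $Z$ is holomorphic, and conformal for the flat metric, so $|\mathsf L_Z\Pi|=o(1)r^2$ on $B_1.$ By (\ref{rate}) and (\ref{thetadef}), $|\iota_ZF_*|=o(1)r^{-\theta}$ on $B_1.$ Proposition \ref{prop:hardy} therefore gives
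$$\|\Pi D(\iota_Z\Xi)-\mathsf L_Zf\|_{B_1}=o(\eta).$$

Let $\chi$ be a radial cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}.$ Pair (\ref{dstarf}) with $\chi\iota_Z\Xi.$ There is no boundary term at the origin, where $|\iota_Z\Xi|\leq Cr^{-1}$ and $f$ is smooth. We obtain
$$-\int\chi\LA\dot A,\iota_Z\Xi\RA=\int\chi\LA f,\mathsf L_Zf\RA+\int\LA f,\Pi(d\chi\wedge\iota_Z\Xi)\RA+o(\eta^2).$$
In the flat metric, $\mathsf L_Zf=\nabla_Zf+2f,$ so
$$\int\chi\LA f,\mathsf L_Zf\RA=-(m-2)\int\chi|f|^2-\frac12\int(Z\chi)|f|^2+o(\eta^2).$$
Since $m>2,$ we conclude that
$$\|f\|_{B_\rho}^2\leq C\left(\|f\|_{\Omega_\rho}^2+\|f\|_{\Omega_\rho}\|\Xi\|_{\Omega_\rho}+\|\dot A\|_{B_1}\|r\Xi\|_{B_{2\rho}}\right)+o(\eta^2).$$
By (\ref{betalimit}), Lemma \ref{lemma:identify}, and (\ref{modebounds}), we have $\limsup\eta^{-1}\|f\|_{\Omega_\rho}\leq C\rho^{\delta_0}.$ With Proposition \ref{prop:hardy}, this yields
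$$\limsup_{k\to\infty}\eta^{-2}\|f\|^2_{B_\rho}\leq C\left(\rho^{2\delta_0}+\rho^{\delta_0+\theta-1}+\rho^\theta\right).$$
All three exponents are positive by (\ref{thetadef}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Lemma \ref{lemma:identify} shows that $U_{j+1}-\cM U_j\to0.$ By (\ref{growth}), there are good times $t_k\in[-\frac12,-\frac14],$ which we may take to converge to some $t_*.$ At these times, neither $b/\eta$ nor $f/\eta$ concentrates at the origin, by Propositions \ref{prop:hardy} and \ref{prop:pohozaev}. Their tails are controlled by (\ref{growth}). Hence
$$\eta^{-2}N(1,t_k)^2\to\int\left(|\beta(t_*)|^2+|\Pi D\beta(t_*)|^2\right)e^{-r}\leq C|\beta|^2,$$
where $C$ depends only on the finite-dimensional space $\cU.$ By Lemma \ref{lemma:energy},
$$N_{j+1}=N(\Lambda^{-1},-\Lambda^{-2})\leq\Lambda^{m-1}N(1,-\Lambda^{-2})\leq CN(1,t_k).$$
Thus $N_{j+1}\leq(C_1|U_j|+o(1))\eta_{j+1},$ with $C_1$ independent of $C_0$ and of the sequence. This is the desired contradiction.
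\end{proof}

\section{Finite-time blowup}\label{sec:blowup}

\subsection{K\"ahler manifolds}

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be suitable, per Definition \ref{def:suitable}. For every sufficiently large $k,$ there is $u\in\cU$ with $|u|\leq2$ such that the solution of (YM) defined in \S\ref{sec:data} has maximal existence time at most $T\leq k^{-2}.$
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:step} with $C_0=\max(C_*,C_1+1)$ and $\delta=\frac12.$ Take $k$ so large that also $|U_0-u|\leq\frac12,$ and the bound of Lemma \ref{lemma:q} forces the average of $q$ to be at most $\frac12.$ Suppose that for every $|u|\leq2,$ the flow is smooth on $[0,T].$ Then each $U_j$ is a continuous function of $u.$ By (\ref{initialstep}) and induction, if $|U_i|\leq\frac12$ for $0\leq i<j,$ then
\begin{equation}\label{induction}
N_i\leq C_0\eta_i\quad(i\leq j),\qquad|U_{j+1}-\cM U_j|\leq\tfrac12.
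\end{equation}

We claim that for some $u,$ we have $|U_j|\leq\frac12$ for all $j\geq0.$ If not, each $u$ has a first index $j$ with $|U_j|>\frac12.$ For this index, (\ref{induction}) and $\cM\geq4$ give
\begin{equation}\label{exit}
|U_{j+1}|>1,\qquad\LA U_{j+1},U_j\RA>0.
\end{equation}
Let $\lambda:[0,\infty)\to[0,1]$ be continuous, equal to zero exactly on $[0,\frac12],$ and equal to one on $[1,\infty).$ Define
$$\mathsf h(u)=\sum_{i\geq0}\lambda(|U_i|)\prod_{0\leq l<i}\big(1-\lambda(|U_l|)\big)\,U_i.$$
By (\ref{exit}), the sum is locally finite, so $\mathsf h$ is continuous. Only the terms $j$ and $j+1$ contribute at $u,$ and $\LA\mathsf h(u),U_j\RA>0.$ Thus $\mathsf h$ has no zero on the ball $|u|\leq2.$ But on the boundary, $\mathsf h=U_0$ is within $\frac12$ of the identity. This contradicts Brouwer's theorem, and proves the claim.

Fix such a $u.$ Then $N_j\leq C_0\eta_j\to0$ as $j\to\infty,$ and the average of $q(t_j)$ over $B_{R_j}$ is at most $\frac12.$ Dilate by $R_j^{-1}$ at time $t_j.$ Since $A$ is smooth up to time $T,$ it converges to the product connection, while $A_*$ converges to $A_\diamond.$ Hence $s$ subconverges to a parallel map from $W$ to the trivial bundle over the punctured unit ball. This map has $s^*s\leq1$ and $q\leq\frac12,$ so it is invertible. Then $A_\diamond$ is flat, which is false.
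\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kahler}]
Take $A_k'=A_w$ and $A_k=A(0),$ with $u$ given by Theorem \ref{thm:main}. The required smallness is Lemma \ref{lemma:data}(a).

It remains to exhibit suitable threefolds. For $\PP^3,$ take $\phi$ to be the identity. For a Calabi-Yau example, choose distinct $\lambda_0,\dots,\lambda_7\in\C,$ and let
$$X=\Big\{\textstyle\sum_{i=0}^7\lambda_i^{\,l}x_i^2=0\ \text{ for }l=0,1,2,3\Big\}\subset\PP^7.$$
Every $4\times4$ minor of the coefficient matrix is nonzero. So $X$ is smooth, with trivial canonical bundle, and each of its points has at least five nonzero coordinates. It follows that $\phi=[x_0:x_1:x_2:x_3]$ is finite and unramified over the origin. The sign changes of $x_1,x_2,x_3$ preserve $X$ and fix each point of $S.$ By uniqueness in Yau's theorem, they preserve the Ricci-flat metric in $c_1(L).$
\end{proof}

\subsection{Holonomy reductions}\label{ss:reductions}

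\begin{proof}[Proof of Theorem \ref{thm:G2}]
Let $X$ be the Calabi-Yau threefold above, and give $M=X\times S^1$ the product $\rG_2$-structure. Pull back the connections of Theorem \ref{thm:Kahler}, and pass to the bundle $\mathfrak{su}(E),$ with structure group $\mathrm{PU}(4).$ The induced curvature is the trace-free part $F.$ Solutions of (YM) pull back to solutions, so by uniqueness the maximal existence times are unchanged.

Since $\Lambda^{1,1}_0=\mathfrak{su}(3)\subset\mathfrak g_2,$ the component $F^7$ is the image of $f$ under a parallel bundle map. Hence $A'_k$ is an instanton, and $\|F^7_{A_k}\|_{C^k}\leq C\|f_{A_k}\|_{C^k}\to0$ by Lemma \ref{lemma:data}(a).

For a Calabi-Yau fourfold with a Ricci-flat Hodge metric, we apply Theorem \ref{thm:Kahler} directly, with structure group $\mathrm{PU}(6),$ and use $\mathfrak{su}(4)\subset\mathfrak{spin}(7)$ in the same way.
\end{proof}

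\begin{thebibliography}{99}

\bibitem{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem{BDG} A. Bensouilah, G. K. Duong, and T. E. Ghoul, \emph{Non-self similar blowup solutions to the higher dimensional Yang Mills heat flows}, preprint, 2022.

\bibitem{Chen} X. Chen, \emph{Point singularities and bubbling in degenerations of rank-two bundles on threefolds}, arXiv:2606.25110.

\bibitem{D1} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

\bibitem{D2} S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. 54 (1987).

\bibitem{DS} R. Donninger and B. Sch\"orkhuber, \emph{Stable blowup for the supercritical Yang-Mills heat flow}, J. Differential Geom. 113 (2019).

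\bibitem{Feehan} P. Feehan, \emph{Global existence and convergence of solutions to gradient systems and applications to Yang-Mills gradient flow}, arXiv:1409.1525.

\bibitem{GSTW} D. Greb, B. Sibley, M. Toma, and R. Wentworth, \emph{Complex algebraic compactifications of the moduli space of Hermitian-Yang-Mills connections on a projective manifold}, Geom. Topol. 25 (2021); arXiv:1810.00025.

\bibitem{Ham} R. Hamilton, \emph{Monotonicity formulas for parabolic flows on manifolds}, Comm. Anal. Geom. 1 (1993).

\bibitem{HeL} G. Henkin and J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.

\bibitem{HT} M.-C. Hong and G. Tian, \emph{Asymptotical behaviour of the Yang-Mills flow and singular Yang-Mills connections}, Math. Ann. 330 (2004).

\bibitem{HuL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.

\bibitem{JSW} A. Jacob, H. S\'a Earp, and T. Walpuski, \emph{Tangent cones of Hermitian Yang-Mills connections with isolated singularities}, Math. Res. Lett. 25 (2018); arXiv:1610.08283.

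\bibitem{LZ} T.-K. Lee and X. Zhao, \emph{Closed mean curvature flows with asymptotically conical singularities}, arXiv:2405.15577.

\bibitem{Li} Y. Li, \emph{Bubbling phenomenon for Hermitian Yang-Mills connections}, arXiv:1910.11732.

\bibitem{Naito} H. Naito, \emph{Finite time blowing-up for the Yang-Mills gradient flow in higher dimensions}, Hokkaido Math. J. 23 (1994).

\bibitem{OW} G. Oliveira and A. Waldron, \emph{Yang-Mills flow on special-holonomy manifolds}, arXiv:1812.10866.

\bibitem{Simon} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).

\bibitem{Sto} M. Stolarski, \emph{Closed Ricci flows with singularities modeled on asymptotically conical shrinkers}, arXiv:2202.03386.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

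\bibitem{Vel} J. J. L. Vel\'azquez, \emph{Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow}, Ann. Scuola Norm. Sup. Pisa 21 (1994).

\bibitem{W1} A. Waldron, \emph{Instantons and singularities in the Yang-Mills flow}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{W2} A. Waldron, \emph{Long-time existence for Yang-Mills flow}, Invent. Math. 217 (2019).

\bibitem{W3} A. Waldron, \emph{Uhlenbeck compactness for Yang-Mills flow in higher dimensions}, arXiv:1812.10863.

\bibitem{WZ} G. Wang and C. Zhang, \emph{The finite time blow-up of the Yang-Mills flow}, arXiv:2112.11703.

\bibitem{Weinkove} B. Weinkove, \emph{Singularity formation in the Yang-Mills flow}, Calc. Var. Partial Differential Equations 19 (2004).

\end{thebibliography}

\end{document}
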